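\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hdim}{\operatorname{H.dim}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\inte}{\operatorname{int}}

\title[The graph of the core entropy]{Core entropy of quadratic polynomials: dimension of the graph and of the level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(\theta)$ be the core entropy of the quadratic polynomial of external angle $\theta$. We prove that the graph of $h$ over any interval $I$ has Hausdorff dimension $2-\inf_I h/\log 2$. In particular, Thurston's entropy graph has dimension two. This follows from a formula for the level sets: for almost every $y$, the angles of entropy $y$ form a set of dimension $1-y/\log 2$. On the other hand, the values taken at exactly two angles form a set of dimension one.
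\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational angle $\theta\in\mathbb R/\mathbb Z$ determines, through the corresponding external ray of the Mandelbrot set, a postcritically finite polynomial $z^2+c$. Its \emph{core entropy} $h(\theta)$ is the topological entropy of its restriction to the Hubbard tree. Answering a question of W.~Thurston, Tiozzo \cite{Ti2} and Dudko--Schleicher \cite{DS} proved that $h$ extends to a continuous function
$$h:\mathbb R/\mathbb Z\to[0,\log 2],\qquad h(0)=0,\quad h(1/2)=\log 2.$$

Thurston's plot of this function (reproduced in \cite{Ti1}) shows a very rough curve. Jung \cite{Ju} observed an apparent self-similarity in it, with horizontal factor $2$ and vertical factor $e^{h(\theta)}$. The H\"older exponent which matches this scaling is $h(\theta)/\log2$. It was predicted by Bruin and Schleicher (see \cite{Ju}), obtained as a lower bound at non-recurrent angles by Hassler--Schleicher \cite{HS}, and recently established at every angle of positive entropy by Kewarth \cite{Kew}.

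H\"older estimates bound the dimension of a graph from above. Even when they are sharp they give no lower bound for its Hausdorff dimension; for the classical Weierstrass functions that lower bound came only with \cite{BBR} and \cite{Sh}. For the graph of $h$ we know of no earlier lower bound other than $1$. Our main result determines the dimension over every interval.

\begin{theorem}\label{graph}
For every non-degenerate interval $I$ of angles,
$$\Hdim\{(\theta,h(\theta)) : \theta\in I\}=2-\frac{\inf_I h}{\log 2}.$$
In particular, the graph of the core entropy has Hausdorff dimension $2$.
\end{theorem}

We obtain it by measuring the horizontal sections of the graph, that is, the level sets
$$\mathcal I_y:=\{\theta\in\mathbb R/\mathbb Z : h(\theta)=y\}.$$
The connected components of the corresponding subsets of the Mandelbrot set are described in \cite{Ju}.

\begin{theorem}\label{levels}
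Let $I$ be an open interval of angles. For Lebesgue almost every $y\in h(I)$,
$$\Hdim(\mathcal I_y\cap I)=1-\frac{y}{\log 2}.$$
\end{theorem}

Tiozzo \cite{Ti1} proved that the rays landing on a principal vein, up to the point where the entropy reaches $y$, have dimension $y/\log2$. Thus the section of the Mandelbrot set along a vein and a typical section at constant entropy have complementary dimensions.

\medskip
\noindent\textbf{Examples}

\begin{enumerate}
\item The value $\log 2$ is taken only at $\theta=1/2$ \cite{BS}, in agreement with the formula.
\item The entropy equals $y=\log\frac{1+\sqrt5}{2}$ on the whole small copy of the Mandelbrot set around the airplane parameter \cite{Ju}. Hence $\mathcal I_y$ contains all angles whose binary expansion is a concatenation of the words $011$ and $100$. These form a set of dimension $1/3$, while $1-y/\log2=0.305\ldots$, so this level is larger than the formula predicts.
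\item Let $q\ge3$, and suppose that the kneading sequence $\nu$ of $\theta$ begins with $1^{q-1}0$ and contains no other run of $q-1$ ones. The equations of section \ref{s:model} then reduce to
$$\sum_{n\,:\,\nu_n=0}e^{-nh(\theta)}=\frac12 .$$
For instance, $\theta=1/6$ gives $\lambda^3=\lambda+2$ for $\lambda=e^{h}$. This part of $\mathcal I_y$ is therefore a set of expansions of the fixed number $1/2$ in the non-integer base $e^y$.
\end{enumerate}

\subsection{Exceptional levels}

Level sets can also be much smaller than the formula predicts, and the exceptional set in Theorem \ref{levels} has full dimension.

\begin{theorem}\label{two}
The set of $y\in[0,\log2]$ such that $\mathcal I_y$ consists of exactly two angles has Hausdorff dimension $1$.
\end{theorem}

In view of Example (3), this is an analogue of the fact that the bases in which $1$ has a unique expansion have full dimension \cite{DK}.

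\subsection{Sketch of the argument}

The starting point is the idea of \cite{Ti1}: a large set of dynamical angles can be copied into parameter space by writing a \emph{dominant} word in front of them, and dominant words are dense. There the idea is applied to the angles of a Hubbard tree, and the copy lies on a vein. We use a different notion of dominance, adapted to kneading sequences. It lets us copy a set of angles of dimension close to $1$ (section \ref{s:dominant}).

On this copy the entropy can be computed. In section \ref{s:model} we find affine contractions $G_k^t$ of the line, analytic in $t$, such that the angle coded by $(k_1,k_2,\dots)$ has entropy $-\log t$ exactly when
$$\lim_{n\to\infty}G^t_{k_1}\circ\dots\circ G^t_{k_n}(0)=1 .$$
The triangle inequality for a metric of constant slope (section \ref{s:metric}) forces the images of these maps to overlap and to cover an interval. From a theorem of Shmerkin and Solomyak we deduce that, for almost every $t$, most points of this interval have the expected number of codings. However, we need the codings of the specific point $1$. In section \ref{s:counting} we build them at random, revealing $t$ one scale at a time, so that the part of $t$ not yet revealed keeps the remainder of the expansion well distributed.

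\subsection{Remarks}

Several tools come from earlier work. Models of constant slope go back to Milnor--Thurston \cite{MT}, and the description of a Julia set as a glued shift space to Penrose \cite{Pe}. Eigenvectors satisfying the triangle inequality, and the periodicity used in Lemma \ref{transc}, also appear in \cite{Kew}. The upper bounds in Theorems \ref{graph} and \ref{levels} can be deduced from \cite{Kew} as well. We prove Proposition \ref{osc} directly because the lower bounds need it with no loss in the exponent.

The link between absolute continuity and the number of $\beta$-expansions of a typical point is due to Kempton \cite{Kem}. Lemma \ref{count} is a variant of it, combined with a density argument in the spirit of \cite{MS}. For greedy expansions, the passage from typical points to typical bases was carried out by Schmeling \cite{Sc}.

We do not know whether the image of Lebesgue measure under $h$ is absolutely continuous.

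\section{Kneading sequences}\label{s:kneading}

Let $D(\theta):=2\theta \bmod 1$. Let $\Sigma:=\{0,1\}^{\mathbb N}$, with the shift $\sigma$, and with the metric in which two sequences that first differ at the $k$-th letter have distance $2^{-k}$.

For $\theta\in(0,1)$ put $H_1(\theta):=(\frac\theta2,\frac{\theta+1}2)$, and let $H_0(\theta)$ be the opposite open half circle, which contains $0$. An angle $\psi$ has \emph{$\theta$-itinerary} $s\in\Sigma$ if $D^{i-1}\psi\in H_{s_i}(\theta)$ for all $i\ge1$. The \emph{kneading sequence} $\nu=\nu(\theta)$ is the $\theta$-itinerary of $\theta$. It begins with $1$, and its $i$-th letter is defined unless $D^i\theta=\theta$.

A \emph{cylinder of depth $n$} is a component of the complement of the periodic angles of period at most $n$. There are fewer than $2^{n+1}$ of them, and each has length at most $2^{1-n}$. The first $n$ letters of $\nu$ are constant on such a cylinder, and we call them its \emph{word}. The cylinder of depth $n$ containing $\theta$ is denoted by $W_n(\theta)$.

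For non-periodic $\theta$, let $\Gamma_\theta$ be the directed graph with vertices $(i,j)$, $1\le i<j$, and the following edges. If $\nu_i=\nu_j$, there is one edge from $(i,j)$, going to $(i+1,j+1)$. Otherwise there are two, going to $(1,i+1)$ and $(1,j+1)$.

\begin{theorem}[\cite{Ti2}]\label{wedge}
Every vertex $(i,j)$ on a closed path of length $n$ in $\Gamma_\theta$ has $j\le 2n$. If $C_n$ is the number of closed paths of length $n$ and $r:=\limsup C_n^{1/n}$, then $h(\theta)=\log\max\{1,r\}$.
\end{theorem}

For rational $\theta$ the number $e^{h(\theta)}$ is an eigenvalue of an integer matrix. So if $e^{h(\theta)}$ is transcendental, then $\theta$ is irrational and $h(\theta)>0$.

We write $AF(v):=\sum_{v\to v'}F(v')$ for the adjacency operator of $\Gamma_\theta$, and
$$Z_\theta(s):=\sum_{n\ge0}s^n\,(A^n1)(1,2)$$
for the series which counts the paths starting at $(1,2)$. For $\gamma>1$, the function $f_\gamma(i,j):=\gamma^i+\gamma^j$ has finite sublevel sets and satisfies
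\begin{equation}\label{lyap}
Af_\gamma\le\gamma f_\gamma+2\gamma .
\end{equation}

\section{The metric of constant slope}\label{s:metric}

Fix $\nu\in\Sigma$ beginning with $1$. For a bounded function $F$ on $\Sigma\times\Sigma$, define
$$\mathcal LF(a,b):=\begin{cases}F(\sigma a,\sigma b)&\text{if }a_1=b_1,\\ F(\nu,\sigma a)+F(\nu,\sigma b)&\text{if }a_1\ne b_1.\end{cases}$$
If $F$ is a pseudometric, so is $\mathcal LF$: it describes two copies of $(\Sigma,F)$ glued at $\nu$. If $\nu=\nu(\theta)$, the map $(i,j)\mapsto(\sigma^{i-1}\nu,\sigma^{j-1}\nu)$ intertwines $A$ and $\mathcal L$.

\begin{definition}
A \emph{metric of slope} $\lambda>1$ is a continuous pseudometric $d$ on $\Sigma$ with $\mathcal Ld=\lambda d$ and $\max_a d(\nu,a)=1$. Given $d$, we write
$$t:=1/\lambda,\qquad x(a):=d(\nu,a),\qquad x_k:=x(\sigma^k\nu),\qquad g_k(z):=t^k(x_k+z).$$
\end{definition}

\begin{lemma}\label{basic}
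A metric of slope $\lambda$ has the following properties.
\begin{enumerate}
\item $d(\sigma a,\sigma b)\le\lambda\, d(a,b)$. If $a$ and $b$ share their first $n$ letters, then $d(a,b)\le2t^n$.
\item If $a$ first differs from $\nu$ at the $k$-th letter, then $x(a)=g_k(x(\sigma^ka))$.
\item $\lambda x_k\le x_1+x_{k+1}$ for all $k\ge 1$.
\item $x_1=\lambda-1$ and $x(0^\infty)=1$. In particular $g_1(z)=1-t(1-z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality, $d(\sigma a,\sigma b)\le\mathcal Ld(a,b)\le x(\sigma a)+x(\sigma b)$. This gives the first part of (1), and also (3). The rest of (1), and (2), follow by iterating $d=t\mathcal Ld$.

By (2) with $a=0^\infty$ we have $x_1=(\lambda-1)x(0^\infty)\le\lambda-1$. Now choose $a$ with $x(a)=1$. By (2) there is $k$ with $1\le t^k(x_k+1)$. Using (1),
$$\lambda^k-1\le x_k\le\sum_{i=0}^{k-1}d(\sigma^i\nu,\sigma^{i+1}\nu)\le\frac{\lambda^k-1}{\lambda-1}\,x_1 .$$
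Hence $x_1\ge\lambda-1$, and (4) follows.
\end{proof}

\begin{proposition}\label{exist}
Let $\theta$ be non-periodic, with $\lambda:=e^{h(\theta)}>1$. Then $\nu(\theta)$ has a metric of slope $\lambda$. Moreover $Z_\theta(s)$ converges for $0<s<1/\lambda$, and tends to $\infty$ as $s\uparrow1/\lambda$.
\end{proposition}

\begin{proof}
Let $\varrho:=\lim\|\mathcal L^n1\|^{1/n}$, with the supremum norm. Theorem \ref{wedge} gives $C_n\le4n^2\|\mathcal L^n1\|$, so $\varrho\ge\lambda$.

Let $\chi(a,b):=|a_1-b_1|$. For $s<1/\varrho$ put $d_s:=\sum_n s^n\mathcal L^n\chi$ and $R_s:=\sum_n s^n\mathcal L^n1$. Then $d_s$ is a pseudometric with $d_s=\chi+s\mathcal Ld_s$. Since $\mathcal L1=1+\chi$, we have $R_s=(1+sd_s)/(1-s)$. From
$$s\mathcal LR_s=R_s-1\le(1-\|R_s\|^{-1})R_s$$
we get $s\varrho\le1-\|R_s\|^{-1}$. Therefore $\|d_s\|\to\infty$ as $s\uparrow1/\varrho$.

If $a,b$ share their first $n$ letters, then $d_s(a,b)\le\varrho^{-n}\|d_s\|$. So the pseudometrics $d_s/\|d_s\|$ are equicontinuous. Any limit of them as $s\uparrow1/\varrho$ is, after scaling, a metric of slope $\varrho$. It has $x_1>0$ by Lemma \ref{basic}(4), so $Z_\theta(s)=R_s(\nu,\sigma\nu)$ tends to $\infty$ as $s\uparrow1/\varrho$.

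To prove $\varrho=\lambda$ it now suffices to show that $Z_\theta(s)<\infty$ for $s<1/\lambda$. Choose $\gamma>1$ with $\gamma^2s<1$. By \eqref{lyap}, $Af_\gamma\le\gamma^2f_\gamma$ outside a finite set $\mathcal V$ of vertices, which we may assume contains $(1,2)$. Call an \emph{excursion} a path which starts in $\mathcal V$ and has no intermediate vertex in $\mathcal V$. There are $O(\gamma^{2n})$ excursions of length $n$.

Given a path from $(1,2)$, cut it at its last visit to its initial vertex, then at its next visit to $\mathcal V$, and repeat. This splits it into at most $\#\mathcal V$ closed paths and at most $\#\mathcal V$ excursions. The series counting closed paths and excursions both converge at $s$, hence so does $Z_\theta$.
\end{proof}

From now on, each $\theta$ as in the proposition comes with a chosen metric of slope $e^{h(\theta)}$. Let $\kappa(j)$ be the first index at which $\sigma^j\nu$ differs from $\nu$. If it is finite, then
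\begin{equation}\label{rec}
x_j=t^{\kappa(j)}\big(x_{\kappa(j)}+x_{j+\kappa(j)}\big),
\end{equation}
and otherwise $x_j=0$.

\begin{lemma}\label{transc}
If $\lambda$ is transcendental, then $d(\sigma^i\nu,\sigma^j\nu)>0$ for all $0\le i<j$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{basic}(1) gives $x_{n+j-i}=x_n$ for all $n\ge i$. So every $x_n$ with $n\ge1$ is one of $x_1,\dots,x_j$. By \eqref{rec}, the non-zero vector $(x_1,\dots,x_j)$ is then fixed by a matrix $B(t)$ whose entries are integer polynomials without constant term. Thus $t$ is a root of $\det(\mathrm{Id}-B(\cdot))$, an integer polynomial with constant term $1$.
\end{proof}

\subsection{Oscillation on cylinders}

\begin{proposition}\label{osc}
If $\lambda=e^{h(\theta)}$ is transcendental, there is $C$ such that the interval $h(W_n(\theta))$ has length at most $C\lambda^{-n}$ for all $n$.
\end{proposition}

\begin{proof}
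Put $\gamma:=\lambda^{1/3}$. By continuity of $h$, it is enough to consider large $n$ and non-periodic $\theta'\in W_n(\theta)$, and we may assume $\lambda':=e^{h(\theta')}\ge\gamma^2$. Let $d$ be the metric of $\theta$, let $\nu':=\nu(\theta')$, and let $A$ be the adjacency operator of $\Gamma_{\theta'}$. Put $\Delta(i,j):=d(\sigma^{i-1}\nu',\sigma^{j-1}\nu')$. From $\mathcal Ld=\lambda d$ and the triangle inequality,
$$|A\Delta-\lambda\Delta|\le2d(\nu,\nu')\le4\lambda^{-n}.$$

For $0<s<1/\lambda'$, the formula $\langle F\rangle:=Z_{\theta'}(s)^{-1}\sum_ms^m(A^mF)(1,2)$ defines a probability measure on the vertices. For bounded $F$,
\begin{equation}\label{stat}
\langle F\rangle=F(1,2)/Z_{\theta'}(s)+s\langle AF\rangle .
\end{equation}
By \eqref{lyap}, $A^mf_\gamma\le\gamma^mf_\gamma+2\sum_{i<m}\gamma^{m-i}A^i1$. Summing over $m$ and using $\gamma s\le1/\gamma$ gives
$$\langle f_\gamma\rangle\le C_0:=\frac{f_\gamma(1,2)+2}{1-1/\gamma}.$$
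So the finite set $\{f_\gamma\le2C_0\}$ has mass at least $1/2$. By Lemma \ref{transc} and continuity of $d$, for large $n$ the function $\Delta$ is bounded below on this set, uniformly in $\theta'$. Hence $\langle\Delta\rangle\ge c>0$, with $c$ independent of $n$, $\theta'$ and $s$.

Now \eqref{stat} with $F=\Delta$ gives $c\,|1-\lambda s|\le2/Z_{\theta'}(s)+4\lambda^{-n}$. Letting $s\uparrow1/\lambda'$ we obtain $|1-\lambda/\lambda'|\le4\lambda^{-n}/c$.
\end{proof}

For rational $a\in(1,2)$ and $C\in\mathbb N$, let $E(a,C)$ be the set of irrational $\theta$ with $|h(W_n(\theta))|\le Ca^{-n}$ for all $n$. If $e^{h(\theta)}$ is transcendental and larger than $a$, then $\theta$ lies in some $E(a,C)$.

\begin{corollary}\label{upper}
The inequalities ``$\le$'' in Theorems \ref{graph} and \ref{levels} hold.
\end{corollary}

\begin{proof}
The graph over $E(a,C)$ is covered by $2^{n+1}$ rectangles of size $2^{1-n}\times Ca^{-n}$, hence by $O((4/a)^n)$ squares of side $2^{-n}$. So its dimension is at most $2-\log_2a$. The part of the graph where $e^h$ is algebraic lies on countably many lines. Countable stability of dimension gives the first bound.

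Let $m_n(y)$ be the number of cylinders $W$ of depth $n$ which meet $E(a,C)$ and satisfy $y\in h(W)$. Then $\int m_n\,dy\le2C(2/a)^n$. By the Borel--Cantelli lemma, almost every $y$ has $m_n(y)\le n^2(2/a)^n$ for large $n$. For such $y$ we have $\Hdim(\mathcal I_y\cap E(a,C))\le1-\log_2a$, and the second bound follows.
\end{proof}

\section{Dominant words}\label{s:dominant}

\begin{definition}
A finite word $S$ is \emph{dominant} if it begins with $1$ and ends with a run of zeros which is longer than all its other runs of zeros. We call this the \emph{final run}. A cylinder is dominant if its word is.
\end{definition}

Like the dominant strings of \cite{Ti1}, a dominant word has no proper suffix which is also a prefix. Indeed, such a suffix would begin with $1$ and so contain the final run, which would then also occur earlier in $S$.

\begin{proposition}\label{embed}
Let $V$ be a dominant cylinder, with word $S$ of length $N$. For each $s\in\Sigma$ in which $S$ does not occur, there is a non-periodic $\theta_s\in V$ with $\nu(\theta_s)=Ss$. The map $\theta_s\mapsto s$ is Lipschitz.
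\end{proposition}

\begin{proof}
Let $\theta_1$ be an endpoint of $V$, of period $p\le N$. It is not $0$, for then $S=1^N$. Let $\theta\in V$ be close to $\theta_1$, and let $i\le N$. If $p\nmid i$, then $\nu_i(\theta)=\nu_i(\theta_1)$, which depends only on $i\bmod p$. If $p\mid i$, then $D^{i-1}\theta_1=D^{p-1}\theta_1$ is an endpoint of $H_1(\theta_1)$. As $\theta$ varies, $D^{i-1}\theta$ moves faster than that endpoint and in the same direction, so $\nu_i(\theta)$ is the same for all such $i$. Thus $S$ has period $p$, and dominance forces $p=N$. The endpoints of $V$ are therefore consecutive fixed points of $D^N$. It follows that each angle outside $V$ has exactly one preimage in $V$ under $D^N$.

Fix $\theta_0\in V$. Each closed half circle maps onto the circle, so by compactness there is $\psi$ such that
\begin{equation}\label{closed}
D^{i-1}\psi\in\overline{H_{s_i}(\theta)}\quad\text{for all }i\ge1
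\end{equation}
holds with $\theta=\theta_0$. The set of $\theta\in V$ satisfying \eqref{closed} is closed in $V$. Let $\theta$ belong to it, and let $W\subseteq V$ be an open interval around $\theta$ all of whose points have $\theta$-itinerary beginning with $S$. Since $S$ does not occur in $s$, the orbit of $\psi$ avoids $W$, and hence also $D^{-1}(W)$. For $\theta'\in W$ the endpoints of $H_1(\theta')$ lie in $D^{-1}(W)$, so $\psi$ has $\theta'$-itinerary $s$. By connectedness,
\begin{equation}\label{stable}
\text{the orbit of $\psi$ avoids $V$, and $\psi$ has $\theta$-itinerary $s$ for all $\theta\in V$.}
\end{equation}
Let $\theta_s\in V$ be the solution of $D^N\theta_s=\psi$. By \eqref{stable} it is non-periodic, and $\nu(\theta_s)=Ss$.

If $s_i\ne s'_i$, then $D^{N+i-1}\theta_s$ and $D^{N+i-1}\theta_{s'}$ lie in different components of the complement of $D^{-1}(V)$. Their distance is at least $|V|/2$, so $|\theta_s-\theta_{s'}|\ge2^{-N-i}|V|$.
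\end{proof}

Dominant cylinders are dense in the following quantitative sense. The proof is given in section \ref{s:density}.

\begin{proposition}\label{dense}
For almost every $y\in(0,\log2)$, every $\theta\in\mathcal I_y$ and every $L_0$, there is $p$ with the following property. For infinitely many $n$, the cylinder $W_n(\theta)$ contains a dominant cylinder of depth at most $n+p$ whose final run has length at least $L_0$.
\end{proposition}

\section{Entropy on a dominant cylinder}\label{s:model}

In this section and the next, $V$ is a dominant cylinder whose word $S$ has length $N$ and final run of length $L$.

For $j<N$, dominance gives $j+\kappa(j)\le N$, and $\kappa(j)$ depends only on $S$. So the orbit of $j$ under $n\mapsto n+\kappa(n)$ passes through $N$. Let $O(j)$ be the part of this orbit below $N$, including $j$. Define a matrix and a vector, indexed by $1\le j,k<N$, by
$$M_{jk}(t):=\sum_{n\in O(j),\ \kappa(n)=k}t^{n+k-j},\qquad e_j(t):=t^{N-j}.$$
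The $t\in(0,1)$ for which $M(t)$ has spectral radius less than $1$ form an interval $(0,t_S)$. On it we define
$$(X_1,\dots,X_{N-1})(t):=\sum_{p\ge0}M(t)^pe(t),\qquad\tau(t):=\frac{1/t-1}{X_1(t)}.$$
The $X_j$ are power series with non-negative coefficients which converge for $|t|<t_S$. The function $\tau$ is strictly decreasing.

\begin{lemma}\label{model}
Let $\theta\in V$ be non-periodic, with $t=e^{-h(\theta)}<1$. Suppose that $t$ is transcendental, or that $\kappa(N)\le L$. Then $t<t_S$, and
$$x_N=\tau(t),\qquad x_j=\tau(t)X_j(t)\quad(j<N),\qquad|\tau'(t)|\le\frac{3t^{-N}}{(1-t)^2}.$$
\end{lemma}

\begin{proof}
We first show $x_N>0$. In the transcendental case this is Lemma \ref{transc}. Otherwise let $k=\kappa(N)\le L$. If $x_k>0$ we use \eqref{rec}. If $x_k=0$, then $x_N=x_{N-k}$ by Lemma \ref{basic}(1), and $x_{N-k}\ge tx_1>0$ because $\nu_{N-k+1}=0$.

By iterating \eqref{rec}, the vector $\xi=(x_1,\dots,x_{N-1})$ satisfies $\xi=M(t)\xi+x_Ne(t)$. So $\xi$ is positive and $M(t)\xi<\xi$ in each coordinate. Hence $t<t_S$ and $\xi=x_NX(t)$. Since $x_1=1/t-1$, we get $x_N=\tau(t)$.

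Differentiating $X=MX+e$ gives $X'=\sum_pM^p(M'X+e')$. At our value of $t$ we have $X_k\le1/\tau$ and $\tau\le1$. The exponents in each row of $M$ are distinct, so each entry of $M'X+e'$ is at most $2\tau^{-1}(1-t)^{-2}$. Each entry of $e$ is at least $t^N$. Therefore $X_1'\le2\tau^{-1}(1-t)^{-2}t^{-N}X_1$, and
$$|\tau'|=\tau\Big(\frac{X_1'}{X_1}+\frac1{t(1-t)}\Big)\le\frac{3t^{-N}}{(1-t)^2}.\qedhere$$
\end{proof}

\subsection{Strings}

For $k<N$, let $B_k$ be the word formed by the first $k$ letters of $S$, with the last one changed. These words form a prefix code. We have $B_1=0$, and all the others begin with $1$.

For a finite sequence $w=(k_1,\dots,k_m)$ of positive integers less than $N$, put $|w|:=\sum k_i$ and
$$G_k^t(z):=t^k(X_k(t)+z),\qquad G^t_w:=G^t_{k_1}\circ\dots\circ G^t_{k_m}.$$
Then $G_w^t(z)=t^{|w|}z+\Phi_w(t)$, where
$$\Phi_w(t):=\sum_it^{k_1+\dots+k_i}X_{k_i}(t).$$
For an infinite sequence $\omega$ we define $\Phi_\omega$ by the same formula, and we put $s(\omega):=B_{k_1}B_{k_2}\dots\in\Sigma$.

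\begin{lemma}\label{nondeg}
If $\omega\ne\omega'$, then $\Phi_\omega$ and $\Phi_{\omega'}$ are different analytic functions on $(0,t_S)$.
\end{lemma}

\begin{proof}
The functions $u_j:=t^{j-N}X_j$ satisfy $u_j=1+\sum_{n\in O(j)}t^nu_{\kappa(n)}$. Hence $u_j=1+t^j+O(t^{j+1})$ as $t\to0$, and
$$\Phi_\omega(t)=t^N\big(u_{k_1}+t^{k_1}u_{k_2}+\dots\big)=t^N\big(1+2t^{k_1}+O(t^{k_1+1})\big).$$
So $\Phi_\omega$ determines $k_1$. Applying $(G^t_{k_1})^{-1}$ and repeating, it determines $\omega$.
\end{proof}

Fix $K\ge3$ with $2K\le L$. A \emph{syllable} is a sequence $(1,\dots,1,k)$ with $2\le k\le K$ and with fewer than $K$ ones, possibly none. Let $\mathcal A_K$ be the set of syllables. Each $a\in\mathcal A_K$ has $|a|<2K$. A \emph{string} is a finite concatenation of syllables, and $\mathcal U_\ell$ is the set of strings $w$ with $|w|=\ell$.

Given $b\in(1,2)$, for all large $K$ we have
\begin{equation}\label{many}
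\sum_{a\in\mathcal A_K}b^{-|a|}>1,
\end{equation}
because the sum tends to $(b-1)^{-2}$. The $p$-th power of the sum is at most $\sum_{\ell\le2Kp}b^{-\ell}\#\mathcal U_\ell$. So \eqref{many} implies $\#\mathcal U_\ell\ge b^\ell$ for some $\ell\ge1$, and then for all its multiples.

\begin{lemma}\label{equation}
For $\omega\in\mathcal A_K^{\mathbb N}$, the word $S$ does not occur in $s(\omega)$. If $h>0$ on $V$ and $t\in(0,t_S)$, then
$$h(\theta_{s(\omega)})=-\log t\iff\Phi_\omega(t)=1 .$$
\end{lemma}

\begin{proof}
The runs of zeros in $s(\omega)$ have length at most $2K-2<L$, which gives the first claim. Let $t':=e^{-h(\theta_{s(\omega)})}$. By Lemma \ref{basic}(2), $x_N=\sum_i(t')^{k_1+\dots+k_i}x_{k_i}$. Lemma \ref{model} applies since $\kappa(N)=k_1\le L$, and dividing by $x_N$ gives $\Phi_\omega(t')=1$. Finally, $\Phi_\omega$ is strictly increasing.
\end{proof}

\subsection{Overlaps}

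\begin{lemma}\label{cover}
Consider a metric of slope $\lambda<2$. Let $0<\delta<(2-\lambda)/3$, and suppose $2t^K<\delta$. Then $[\delta,1-\delta]$ is covered by the intervals $g_a((\delta,1-\delta))$, $a\in\mathcal A_K$, where $g_a$ is the composition of the maps $g_k$ along $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3) and (4),
$$g_{k+1}(1-\delta)-g_k(\delta)\ge t^{k+1}\big(2-\lambda-\delta-\lambda\delta\big)>0 .$$
Also $g_1(1-\delta)>1-\delta$ and $g_K(\delta)\le2t^K<\delta$. Given $z\in[\delta,1-\delta]$, let $k\le K$ be minimal with $g_k(\delta)<z$. These inequalities give $z<g_k(1-\delta)$, so $g_k^{-1}(z)\in(\delta,1-\delta)$.

We repeat this step until we use some $k\ge2$. The map $g_1^{-1}$ multiplies $1-z$ by $\lambda$, and $\lambda^K\delta>1$. So fewer than $K$ steps use $k=1$.
\end{proof}

\section{Counting expansions}\label{s:counting}

We keep $K$ as above, and fix $b\in(1,2)$ satisfying \eqref{many}. We say that $t\in(1/b,t_S)$ has the \emph{covering property} if there is a compact interval $J\subset(0,\infty)$ with
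$$1\in\inte J\qquad\text{and}\qquad J\subseteq\bigcup_{a\in\mathcal A_K}G^t_a(\inte J).$$

\begin{proposition}\label{fibre}
For almost every $t$ with the covering property,
$$\Hdim\{s(\omega) : \omega\in\mathcal A_K^{\mathbb N},\ \Phi_\omega(t)=1\}\ge\log_2(bt).$$
\end{proposition}

We use the following theorem, whose proof builds on work of Hochman.

\begin{theorem}[\cite{SS}, Theorem A]\label{ss}
Let $z\mapsto r(t)z+c_i(t)$, $1\le i\le m$, be a family of contractions with $0<r(t)<1$, depending real-analytically on $t$ in an open interval. Suppose that distinct sequences $(i_n)$ give distinct functions $\sum_nr(t)^{n-1}c_{i_n}(t)$. Then, for all $t$ with $m\,r(t)>1$ outside a set of Hausdorff dimension zero, the self-similar measure with equal weights is absolutely continuous.
\end{theorem}

By Lemma \ref{nondeg} it applies to each family $\{G^t_u : u\in\mathcal U_\ell\}$. Fix a parameter $t_1$ with the covering property which lies outside the exceptional sets of all these families. By compactness there are non-degenerate compact intervals $J_0\subset\inte J_1$ and $J_1\subset\inte J$ with
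\begin{equation}\label{J0}
J\subseteq\bigcup_{a\in\mathcal A_K}G_a^{t_1}(J_0).
\end{equation}

\subsection{Typical points}

Let $\mathcal W_q$ be the set of strings $w$ with $|w|\ge q$ whose length drops below $q$ when the last syllable is removed. This set is prefix-free. Put
$$\mathcal N_q(z):=\#\{w\in\mathcal W_q : z\in G_w^{t_1}(J_0)\}.$$
By \eqref{J0} we have $\mathcal N_q\ge1$ on $J$.

\begin{lemma}\label{count}
If $1<\alpha<bt_1$, then $\Leb\{z\in J : \mathcal N_q(z)<\alpha^q\}\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
We omit the superscript $t_1$. Let $\Omega\supseteq J$ be a compact interval which every $G_a$ maps into itself. By \eqref{J0}, each point of $J$ lies in $G_w(\Omega)$ for arbitrarily long strings $w$. In particular $G_{v}(\Omega)\subseteq J_0$ for some string $v$. Choose $\ell\ge|v|+2$ with $\#\mathcal U_\ell\ge b^\ell$. There are syllables of length $2$ and $3$, so $v$ extends to some $u_0\in\mathcal U_\ell$, and $G_{u_0}(\Omega)\subseteq J_0$.

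Put $\Lambda:=t_1^\ell\,\#\mathcal U_\ell\ge(bt_1)^\ell>1$. The equally weighted self-similar measure $\mu$ of $\{G_u:u\in\mathcal U_\ell\}$ is supported in $\Omega$ and has a density $\varphi$. The positive operator
$$PF:=\Lambda^{-1}\sum_{u\in\mathcal U_\ell}F\circ G_u^{-1}$$
preserves integrals and fixes $\varphi$.

Let $E_r$ be the union of the intervals $G_u(J_0)$ with $u\in(\mathcal U_\ell)^i$, $0\le i\le r$. A random sequence of elements of $\mathcal U_\ell$ almost surely contains $u_0$, so $\mu(E_r)\to1$. Let $\varphi_r$ equal $\varphi$ on $E_r\cap\{\varphi\le r\}$ and $0$ elsewhere. Then $P^m\varphi_r\le\varphi$, and $\epsilon_r:=\int(\varphi-P^m\varphi_r)$ is independent of $m$ and tends to $0$.

Let $m:=\lfloor q/\ell\rfloor-r$. If $u\in(\mathcal U_\ell)^m$ and $z\in G_u(E_r)$, then by \eqref{J0} the string $u$ extends to some $w\in\mathcal W_q$ with $z\in G_w(J_0)$. Different $u$ give different $w$, so
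$$P^m\varphi_r\le r\Lambda^{-m}\mathcal N_q .$$
Choose $\alpha'\in(\alpha,bt_1)$ and put $Y_q:=\{z\in\Omega:\mathcal N_q(z)<(\alpha')^q\}$. For fixed $r$, the supremum of $P^m\varphi_r$ over $Y_q$ tends to $0$ as $q\to\infty$. Hence $\limsup_q\mu(Y_q)\le\epsilon_r$ for every $r$, that is, $\mu(Y_q)\to0$. With $\Omega_+:=\{\varphi>0\}$, it follows that $\Leb(Y_q\cap\Omega_+)\to0$.

For any string $w$ we have $\mathcal N_{q+|w|}(G_w(z))\ge\mathcal N_q(z)$. Since $\alpha<\alpha'$, the measure of $\{\mathcal N_q<\alpha^q\}\cap G_w(\Omega_+)$ tends to $0$. Finally, each point of $J$ lies in arbitrarily small intervals $G_w(\Omega)$, and $G_w(\Omega_+)$ fills a fixed positive proportion of each. By the Lebesgue density theorem, the countably many sets $G_w(\Omega_+)$ cover almost all of $J$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{fibre}}

Fix $\alpha\in(1,bt_1)$ and $\epsilon>0$. We show that for each large $q$ there is a neighbourhood $T_1$ of $t_1$ in which almost every $t$ satisfies
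\begin{equation}\label{goal}
\Hdim\{s(\omega):\Phi_\omega(t)=1\}\ge(1-\epsilon)\,\frac{q}{q+2K}\,\log_2\alpha .
\end{equation}
This is enough. Indeed, given $\eta>0$ we can choose $\alpha$, $\epsilon$, $q$ and $T_1$ so that the right side exceeds $\log_2(bt)-\eta$ on $T_1$. Countably many such neighbourhoods cover almost all parameters with the covering property.

\medskip
\emph{Step 1: remainders.} For a string $w$, let
$$z_w(t):=(G^t_w)^{-1}(1)=t^{-|w|}(1-\Phi_w(t)).$$
Then $-z_w'=t^{-|w|}\Phi_w'+|w|z_w/t$. Fix a compact interval $T_0\subset(0,t_S)$ with $t_1$ in its interior. On $T_0$, the derivatives $\Phi_w'$ of all non-empty strings lie between two positive constants. Since $J\subset(0,\infty)$, there is $C$ such that for these strings
\begin{equation}\label{speed}
C^{-1}t^{-|w|}\le-z_w'(t)\le Ct^{-|w|}\qquad\text{whenever }t\in T_0\text{ and }z_w(t)\in J .
\end{equation}
Fix $\beta>0$ with $C\beta<\operatorname{dist}(J_1,\partial J)$. Neither $C$ nor $\beta$ depends on $q$.

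\medskip
\emph{Step 2: partitions.} Given $q$, choose an interval $T_1\subseteq T_0$ around $t_1$ so small that
\begin{equation}\label{near}
G_v^{t_1}(J_0)\subseteq G_v^t(J_1)\qquad\text{for all }v\in\mathcal W_q,\ t\in T_1 .
\end{equation}
Among the intervals obtained from $T_1$ by repeated bisection, let $\mathcal P_m$ consist of the maximal ones with $|Q|\le\beta(\inf Q)^m$. These are finite partitions of $T_1$, and $\mathcal P_{m+1}$ refines $\mathcal P_m$.

For large $m$, each $Q\in\mathcal P_m$ has a parent, which violates the inequality and has length exponentially small in $m$. Hence
\begin{equation}\label{size}
|Q|\ge\tfrac14\beta(\sup Q)^m\qquad\text{for $Q\in\mathcal P_m$ and $m$ large.}
\end{equation}
By \eqref{speed} and the choice of $\beta$, if $Q\in\mathcal P_m$ and $|w|\le m$, then
\begin{equation}\label{stay}
z_w(Q)\cap J_1\ne\emptyset\quad\Longrightarrow\quad z_w(Q)\subseteq J .
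\end{equation}

\medskip
\emph{Step 3: a random expansion.} Choose $t$ uniformly in $T_1$, and let $w_0$ be the empty string. Suppose that $w_i$ has been defined, with $z_{w_i}(t)\in J$. Let $Q_{i+1}$ be the element of $\mathcal P_{|w_i|+q+2K}$ containing $t$. Call $v\in\mathcal W_q$ \emph{allowed} if $z_{w_iv}(Q_{i+1})\subseteq J$, and let $n_{i+1}$ be the number of allowed strings. By \eqref{near} and \eqref{stay},
\begin{equation}\label{children}
n_{i+1}\ge\mathcal N_q(z_{w_i}(t))\ge1 .
\end{equation}
Pick an allowed $v$ uniformly at random, and put $w_{i+1}:=w_iv$.

Let $\mathcal F_i$ be the $\sigma$-algebra generated by $Q_1,w_1,\dots,Q_i,w_i$. Given $t$, the probability of such a history is $1/(n_1\cdots n_i)$ if $t\in Q_i$, and $0$ otherwise. The numbers $n_1,\dots,n_i$ depend only on the history. So, conditionally on $\mathcal F_i$, the parameter $t$ is uniform in $Q_i$.

The interval $Q_i$ belongs to $\mathcal P_m$ for some $m\le|w_i|+2K$, and \eqref{speed} holds for $w_i$ on all of $Q_i$. Together with \eqref{size} and \eqref{children}, this gives, for large $i$,
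$$\mathbb P\big(n_{i+1}<\alpha^q\mid\mathcal F_i\big)\le\frac{4C}{\beta(\min T_0)^{2K}}\,\Leb\{z\in J:\mathcal N_q(z)<\alpha^q\}.$$
By Lemma \ref{count}, the right side is at most $\epsilon$ if $q$ is large. The strong law of large numbers for martingales with bounded increments now shows that, almost surely,
\begin{equation}\label{lln}
\liminf_{i\to\infty}\frac1i\log(n_1\cdots n_i)\ge(1-\epsilon)\,q\log\alpha .
\end{equation}

\medskip
\emph{Step 4: dimension.} Let $\omega$ be the limit of the $w_i$. Since $z_{w_i}(t)$ stays bounded, $\Phi_\omega(t)=1$. Let $\mathbb P_t$ be the law of $s(\omega)$ given $t$. By Fubini's theorem, for almost every $t\in T_1$ the bound \eqref{lln} holds $\mathbb P_t$-almost surely.

The binary words of the strings in $\mathcal W_q$ form a prefix code, and $|w_i|\le i(q+2K)$. So the sequences which share their first $i(q+2K)$ letters with $s(\omega)$ have $\mathbb P_t$-measure at most $1/(n_1\cdots n_i)$. Thus the lower local dimension of $\mathbb P_t$ is almost everywhere at least the right side of \eqref{goal}. The mass distribution principle gives \eqref{goal}. \qed

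\section{Dimension of the level sets and of the graph}

We first combine the last three sections.

\begin{proposition}\label{chart}
Let $1<\lambda_-<\lambda_+<b<2$. There are $L_0$ and $c>0$ with the following property. Let $V$ be a dominant cylinder of depth $N$, with final run of length at least $L_0$, on which $\lambda_-\le e^h\le\lambda_+$. Then there is an open interval $T\subseteq e^{-h(V)}$ with $|T|\ge c\,(\inf T)^N$ such that
$$\Hdim(\mathcal I_{-\log t}\cap V)\ge\log_2(bt)\qquad\text{for almost every }t\in T .$$
\end{proposition}

\begin{proof}
Choose $0<\delta<(2-\lambda_+)/3$, so that $\delta<1/3$. Choose $K\ge3$ satisfying \eqref{many} and $2\lambda_-^{-K}<\delta$. Put $L_0:=2K$.

By Proposition \ref{embed}, $V$ contains angles with kneading sequences $S0^\infty$ and $SB_KB_K\dots$. By Lemma \ref{basic}, the first has $x_N=1$ and the second has $x_N\le 2\lambda_-^{-K}<\delta$. Lemma \ref{model} applies to both, so on the interval $e^{-h(V)}\cap(0,t_S)$ the function $\tau$ takes every value in $[\delta,1]$. Let $T:=\tau^{-1}((1/3,2/3))$.

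Each transcendental $t\in T$ equals $e^{-h(\theta)}$ for some irrational $\theta\in V$, to which Lemma \ref{model} applies. So the bound on $\tau'$ holds on a dense subset of $T$, hence on $T$. It gives $|T|\ge\frac19(1-1/\lambda_-)^2(\inf T)^N$.

For such $t$ and $\theta$, we also have $g_k(\tau(t)z)=\tau(t)G_k^t(z)$ for $k\le K$. By Lemma \ref{cover}, $t$ has the covering property with $J=\tau(t)^{-1}[\delta,1-\delta]$. The claim now follows from Proposition \ref{fibre}, Lemma \ref{equation}, and the fact that $\theta_s\mapsto s$ is Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{levels}}

By Corollary \ref{upper} only the lower bound remains. Fix rationals $1<\lambda_-<\lambda_+<b<2$, and let $L_0$ and $c$ be given by Proposition \ref{chart}. Let $\mathcal O$ be the union of all open intervals in which almost every $y$ satisfies
$$\Hdim(\mathcal I_y\cap I)\ge\log_2b-y/\log2 .$$
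Almost every $y\in\mathcal O$ satisfies this inequality. We claim that $\mathcal O$ contains almost all of $h(I)\cap(\log\lambda_-,\log\lambda_+)$. The theorem follows by letting $\lambda_-\to1$ and $\lambda_+,b\to2$.

Let $y_0$ be a point of that interval for which Proposition \ref{dense} holds and $t_0:=e^{-y_0}$ is transcendental. Choose $\theta\in I$ with $h(\theta)=y_0$. For infinitely many $n$ there is a dominant cylinder $V\subseteq W_n(\theta)\subseteq I$, of depth at most $n+p$, to which Proposition \ref{chart} applies. By Proposition \ref{osc}, the resulting interval $T$ lies within distance $Ct_0^n$ of $t_0$. Its length is at least
$$c\,(t_0-Ct_0^n)^{n+p}\ge c't_0^n,$$
with $c'>0$ independent of $n$. Since $-\log T\subseteq\mathcal O$, the point $y_0$ is not a density point of the complement of $\mathcal O$. This holds for almost every $y_0$, so the claim follows from the Lebesgue density theorem. \qed

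\subsection{Proof of Theorem \ref{graph}}

We may assume that $I$ is open. Let $\mathcal G$ be the graph over $I$. Dyadic angles are isolated local maxima of $h$ (\cite{DS}, Theorem 1.2), so $h(I)$ is a non-degenerate interval. By Marstrand's slicing inequality (\cite{Fa}, Chapter 7), almost every horizontal line meets $\mathcal G$ in a set of dimension at most $\max\{0,\Hdim\mathcal G-1\}$. Hence Theorem \ref{levels} gives $\Hdim\mathcal G\ge2-y/\log2$ for almost every $y\in h(I)$. We let $y$ tend to $\inf_Ih$. The opposite inequality is Corollary \ref{upper}. \qed

\subsection{Density of dominant cylinders}\label{s:density}

\begin{proof}[Proof of Proposition \ref{dense}]
Call an irrational angle $\theta$ \emph{thin} if $2^n|W_n(\theta)|\to0$. We first show that the entropies of thin angles form a null set. Up to countably many values, it suffices to consider the thin angles in one set $E(a,C)$.

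Choose $r$ with $r+1<a^r$. Every thin angle satisfies $|W_n(\theta)|\le2^{-n-r}$ for all $n\ge n_0$, for some $n_0$, and we may fix $n_0$ too. A cylinder of depth $n$ and length at most $2^{-n-r}$ contains at most one fixed point of each of $D^{n+1},\dots,D^{n+r}$. So it splits into at most $r+1$ cylinders of depth $n+r$. The angles under consideration therefore meet $O((r+1)^j)$ cylinders of depth $n_0+jr$. Their entropies lie in a set of measure $O((r+1)^ja^{-jr})$, which tends to $0$.

Now let $\theta$ be irrational and not thin. Suppose first that $\nu(\theta)$ has arbitrarily long runs of zeros. For each $L\ge L_0$, the shortest prefix of $\nu(\theta)$ ending with $0^L$ is dominant. So infinitely many of the $W_n(\theta)$ are themselves as required.

Suppose instead that the runs of zeros have length at most $R$. As $\theta$ is not thin, there is $m$ such that $|W_n(\theta)|>2^{-n-m}$ for infinitely many $n$. For these $n$, the cylinder $W_n(\theta)$ contains an angle $\theta'$ with $D^{n+m}\theta'=0$. Its kneading sequence has the form $w0^\infty$, where $w$ has length $n+m$ and no run of more than $R+m$ zeros. Put $L:=\max\{L_0,R+m+1\}$. Then $w0^L$ is dominant, and $W_{n+m+L}(\theta')$ is the required cylinder, with $p=m+L$.
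\end{proof}

\section{Levels with two angles}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $b\in(1,2)$ and $K\ge3$ satisfying \eqref{many}. Let $S:=10^L$ and $N:=L+1$, with $L\ge 2K$ large. The kneading sequence of $\theta$ begins with $S$ if and only if $2^{-L}(\theta-1)<2\theta-1<2^{-L}\theta$. So there is a single cylinder with word $S$, namely
$$V=\Big(\frac{2^L-1}{2^N-1},\frac{2^L}{2^N-1}\Big).$$
As $L\to\infty$ it shrinks to $1/2$, so $\lambda=e^h\to2$ uniformly on $V$.

For non-periodic $\theta\in V$ we have $\kappa(n)=1$ for $n<N$. By Lemma \ref{basic},
\begin{equation}\label{explicit}
x_n=1-\lambda^{n-1}(2-\lambda)\qquad(1\le n\le N).
\end{equation}
In particular $g_1,\dots,g_K$ depend only on $\lambda$. They map $[0,1]$ into itself, because $g_k(1)=x(B_k0^\infty)\le1$. Put $c:=2^{-K-2}$. For $L$ large we have, throughout $V$,
\begin{equation}\label{gaps}
2t^2\le\tfrac34,\qquad 2t<x_k+\tfrac c2,\qquad t(2-c)<x_k\qquad(1\le k\le K).
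\end{equation}
For a sequence $(k_i)$ in $\{1,\dots,K\}$ without $K$ consecutive ones, let $\pi_\lambda((k_i)):=\lim_n g_{k_1}\circ\dots\circ g_{k_n}(0)$. This number is at least $t^{k_1}x_{k_1}$ and at most $1-t^{K-1}(1-2t^2)$. So it lies in $[c,1-c]$.

For $\omega\in\mathcal A_K^{\mathbb N}$ put $\theta_\omega:=\theta_{s(\omega)}$ and $\lambda_\omega:=e^{h(\theta_\omega)}$.

\medskip
\emph{The numbers $\lambda_\omega$ form a set of dimension at least $\log_2b$.} By \eqref{explicit}, $\lambda_\omega$ solves the equation $\pi_\lambda(\omega)=1-\lambda^L(2-\lambda)$. Both sides are Lipschitz in $\lambda$, uniformly in $\omega$. So, with $\lambda=\lambda_\omega$,
$$|\pi_\lambda(\omega)-\pi_\lambda(\omega')|\le C|\lambda_\omega-\lambda_{\omega'}| .$$
Let $w$ be the longest common prefix of $\omega$ and $\omega'$, as sequences of integers. By \eqref{gaps}, $g_k(c)-g_{k'}(1)\ge2^{-K-1}c$ whenever $k<k'\le K$. So the left side is at least $2^{-K-1}c\,2^{-|w|}$. Hence $\lambda_\omega\mapsto s(\omega)$ is well defined and Lipschitz. Its image has dimension at least $\log_2b$, because $\#\mathcal U_\ell\ge b^\ell$ for some $\ell$.

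\medskip
\emph{If $\lambda_\omega$ is transcendental, every angle $\theta'$ with the entropy of $\theta_\omega$ has the same kneading sequence.} We use primes for the data of $\theta'$. We show, by induction along the orbit of $1$ under $n\mapsto n+\kappa(n)$, that $\nu$ and $\nu'$ share their first $n$ letters and that $x_n'=x_n$. This holds for $n=1$. Along this orbit $x_n\ge c$, and $x_n\le1-c$ once $n\ge N$.

Let $k:=\kappa(n)\le\min\{K,n\}$, and let $k':=\kappa'(n)$, which is finite since $x'_n>0$. If $k'>k$, then by \eqref{gaps}
$$x_n'\le2t^{k+1}<g_k(c)\le x_n .$$
If $k'<k$, then $k\ge2$, so $n\ge N$ and $\theta'\in V$. Thus $x'_{k'}=x_{k'}$ by \eqref{explicit}, and
$$x'_n\ge t^{k-1}x_{k'}>t^k(2-c)\ge x_n .$$
Both cases are impossible, so $k'=k$, and the two sequences share $n+k$ letters. Moreover $x'_k=x_k$, since either $k=1$ or $\theta'\in V$. By \eqref{rec}, $x'_{n+k}=x_{n+k}$, which completes the induction.

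\medskip
\emph{Exactly two angles have this kneading sequence.} Such an angle $\theta'$ lies in $V$. The proof of \eqref{stable} applies to $\psi:=D^N\theta'$, so $\psi\notin V$ and $\psi$ has $\frac12$-itinerary $s(\omega)$. This itinerary is the coding of $\pm\psi$ under the full tent map, so it determines $\psi$ up to sign. In turn $\psi$ determines $\theta'\in V$. Hence there are at most two such angles, and $\theta_\omega$ and $1-\theta_\omega$ are two of them.

\medskip
Removing the algebraic values of $\lambda_\omega$ and taking logarithms does not change the dimension. Letting $b\to2$ proves the theorem.
\end{proof}

\end{document}
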